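\documentclass[10pt]{iopart}
\usepackage{iopams}

\newcommand{\lscat}{\ell_{\rm s}}
\newcommand{\ltrans}{\ell_{\rm t}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Cat}{\mathcal{C}}

\begin{document}

\title{Third-order weak disorder corrections of the scattering and transport mean free path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weak disorder expansion for waves in a three-dimensional Gaussian white-noise potential to the third order in $1/k\ell$. The scattering mean free path has no logarithmic corrections at any order, and we give it in closed form up to and including $1/(k\ell)^3$. The transport mean free path contains terms $\ln^2(k\ell)/(k\ell)^3$ and $\ln(k\ell)/(k\ell)^3$. We determine both coefficients analytically, so that the remaining error is $\Or((k\ell)^{-3})$. The same logarithms appear in the conductivity, whose expansion was known to second order. We also show that the transport mean free path is exactly proportional to the conductivity divided by the squared density of states. This answers a question of Eckert, Buchleitner and Wellens, and implies that the leading relative correction of the transport mean free path, as measured by the intensity far from a source, is $-2\pi/3k\ell$ rather than $-\pi/6k\ell$.
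\end{abstract}

\section{Introduction}\label{s:intro}

Two lengths summarise the stationary propagation of a wave through a three-dimensional random medium. The coherent intensity dies out exponentially, and its decay length is the \emph{scattering mean free path} $\lscat$. The average intensity generated by a point source reaches much further and falls off as $1/r$. The amplitude of this tail is fixed by the \emph{transport mean free path} $\ltrans$. For a white-noise potential, Boltzmann theory assigns the same value $\ell$ to both lengths \cite{akkermans}. Interference separates them, by amounts which can be expanded in the disorder parameter. With $k$ the wave number, we write
\begin{equation}
\epsilon=\frac{1}{k\ell},\qquad L=\ln(k\ell).
\end{equation}

For transport coefficients, this expansion is not a power series. The terms of order $\epsilon$ and $\epsilon^2L$ in the conductivity $\sigma$ were obtained by Kirkpatrick, Dorfman and Belitz \cite{kd,kb}, and Wysoki\'nski \etal\ \cite{wpbk} completed the second order. The latter authors named the unknown form and size of the next term as a main uncertainty in the comparison with experiments on electrons in helium gas. From an inspection of individual diagrams, Evers, Belitz and Park \cite{evers} expected this term to be of the form $\epsilon^3L^2$. We know of no published calculation of the third order.

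The mean free paths themselves were studied by Eckert, Buchleitner and Wellens \cite{ebw}, who found
\begin{equation}
\frac{\lscat}{\ell}=1-\frac{\pi}{2}\epsilon+\Or(\epsilon^2),\qquad
\frac{\ltrans'}{\ell}=1-\frac{\pi}{6}\epsilon-0.734\,\epsilon^2L+\Or(\epsilon^2).
\label{eq:ebw}
\end{equation}
(The prime on their transport mean free path is explained in \sref{s:diffusion}.) They observed that the stationary diffusion constant has the same corrections as $\sigma$ to this accuracy, and asked whether this persists at stronger disorder.

In the present paper, we calculate $\lscat$ with an error $\Or(\epsilon^4)$, and $\ltrans$ and $\sigma$ with an error $\Or(\epsilon^3)$. The latter requires the coefficients of both $\epsilon^3L^2$ and $\epsilon^3L$. The single logarithm is no minor refinement: it outweighs the squared one for $k\ell\lesssim25$, and has the opposite sign. Like the works just quoted, we use diagrammatic perturbation theory. The coefficients are evaluated exactly, whereas the order of the neglected terms is established by power counting and is not a rigorous bound on the sum of the series.

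\medskip\noindent
We proceed in four steps:
\begin{itemize}
\item \emph{\Sref{s:green}} defines the two mean free paths and derives an exact relation between $\ltrans$, $\sigma$ and the density of states.
\item \emph{\Sref{s:corr}} identifies the diagrams which matter at our accuracy and evaluates them, first for $\lscat$ and then for $\ltrans$.
\item \emph{\Sref{s:results}} collects the expansions, \eref{eq:resls} and \eref{eq:reslt}, and compares them with earlier work.
\item \emph{\Sref{s:concl}} lists what remains open.
\end{itemize}

\section{Green's functions, disorder average and diffusion}\label{s:green}

\subsection{Model}

We consider the Helmholtz operator $H-k_0^2$, with $H={\bi p}^2+V({\bi r})$ and ${\bi p}=-\rmi\nabla$. The potential is Gaussian, with zero mean and
\begin{equation}
\langle V({\bi r})V({\bi r}')\rangle=\gamma\,\delta({\bi r}-{\bi r}'),\qquad \gamma=\frac{4\pi}{\ell}.
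\end{equation}
The retarded Green's function is $g=(H-k_0^2-\rmi\eta)^{-1}$. A tilde denotes the Fourier transform, $\int_{\bi p}$ stands for $\int\rmd{\bi p}/(2\pi)^3$, and ${\rm tr}$ is the trace per unit volume. Ultraviolet divergences are regularised dimensionally. They affect only the real constant $k_0^2$, which will be eliminated.

\subsection{Disorder average}

For $\eta\to0$, the average $G=\langle g\rangle$ has the form $\widetilde G(p)=1/(p^2-k_0^2-\widetilde\Sigma(p))$. We define $k$ and $\lscat$ by the position $p^2=-M^2$ of its pole:
\begin{equation}
M=\frac{1}{2\lscat}-\rmi k=k(\mu-\rmi),\qquad \mu=\frac{1}{2k\lscat}.
\end{equation}
The self energy $\widetilde\Sigma$ is independent of $p$ in first order. Therefore
\begin{equation}
G(r)=Z\,G_M(r)+G_{\rm r}(r),\qquad G_M(r)=\frac{\rme^{-Mr}}{4\pi r},
\label{eq:pole}
\end{equation}
where $Z-1$ and $G_{\rm r}$ are of relative order $\epsilon^2$. The remainder $\widetilde G_{\rm r}$ is regular near $p=k$, since the singularities of $\widetilde\Sigma$ start at $p=\pm3\rmi M$. The density of states is $\nu=\im G(0)/\pi$, with Boltzmann value $\nu_{\rm B}=k/4\pi^2$.

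\subsection{Diffusion \& transport mean free path}\label{s:diffusion}

Let $\Phi(r)=\langle|g(0,{\bi r})|^2\rangle$ be the average intensity due to a unit source. The step length distribution $P$ of \cite{ebw} comprises everything that can happen between two successive ladder rungs. Hence
\begin{equation}
\gamma\Phi=P+P*\gamma\Phi,\qquad \widetilde P=\frac{\gamma\widetilde\Phi}{1+\gamma\widetilde\Phi}.
\label{eq:step}
\end{equation}
The operator identities $gg^\dagger=\im g/\eta$ and $[{\bi r},g]=-2\rmi\,g\,{\bi p}\,g$ give
\begin{equation}
\fl \int\rmd{\bi r}\,\Phi=\frac{\pi\nu}{\eta},\qquad
\int\rmd{\bi r}\,r^2\Phi=\frac{4K}{\eta^2},\qquad
K=\langle{\rm tr}\,({\bi p}\im g)\cdot({\bi p}\im g)\rangle .
\end{equation}
Up to a constant, $K$ is the Kubo conductivity: $\sigma=4e^2K/3\pi$ per spin. Differentiating \eref{eq:step} twice at zero momentum, we obtain the stationary diffusion constant
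\begin{equation}
\mathcal D=\frac16\int\rmd{\bi r}\,r^2P=\frac{2\gamma K}{3(\eta+\pi\gamma\nu)^2}.
\label{eq:D}
\end{equation}
This holds for every $\eta>0$ and every disorder strength. It is a stationary form of the Einstein relation, and rests on the familiar Ward identity \cite{vw,lvt}.

For $\eta\to0$ we have $\widetilde P(0)=1$. In the diffusive regime, $1-\widetilde P(q)\simeq\mathcal Dq^2$, so that $\Phi(r)\simeq1/(4\pi\gamma\mathcal Dr)$ at large distances. As in \cite{ebw}, we \emph{define} $\ltrans$ by $\Phi(r)\simeq3/(16\pi^2\ltrans r)$. Then
\begin{equation}
\ltrans=\frac{3\mathcal D}{\ell}=\frac{K}{2\pi^3\nu^2}=\frac{3\sigma}{8\pi^2e^2\nu^2}.
\label{eq:exact}
\end{equation}

The quantity actually computed in \cite{ebw} is $\ltrans'=3\mathcal D/\lscat=\ltrans\ell/\lscat$. It would govern the tail of $\Phi$ if the inhomogeneous term in \eref{eq:step} were only the ladder part $\gamma|G|^2$ of $P$, whose weight is $\lscat/\ell$ in leading order. However, the last step before detection also has interference corrections, and these restore its weight to one.

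\section{Weak disorder corrections}\label{s:corr}

\subsection{Contributing diagrams}\label{s:diagrams}

We calculate $\ltrans$ from $K$. The commutator identity above implies ${\rm tr}\,{\bi p}g\cdot{\bi p}g=\frac32{\rm tr}\,g$, and thus
\begin{equation}
K=\frac12\langle{\rm tr}\,{\bi p}g\cdot{\bi p}g^\dagger\rangle-\frac34\re G(0)=K_0+K_1+K_2+\cdots,
\end{equation}
where $K_j$ contains $j$ irreducible vertices $U$, and $K_0$ includes the term $\re G(0)$. We insert \eref{eq:pole} and use $G_M(0)=-M/4\pi$ and $\int_{\bi p}p^2|\widetilde G_M|^2=k(1-3\mu^2)/8\pi\mu$. This yields
\begin{equation}
K_0=|Z|^2\,\frac{k^2\lscat}{8\pi}\,\bigl(1+\Or(\epsilon^3)\bigr).
\end{equation}

Next, define $\xi(p)$ by ${\bi p}\,\xi(p)=\int_{{\bi p}'}U({\bi p},{\bi p}')|\widetilde G(p')|^2{\bi p}'$. Then $K_1$ and $K_2$ are the first two moments of $\xi$ with the weight $p^2|\widetilde G|^2/2$, a Lorentzian of relative width $\epsilon$ around $p=k$. The rung does not contribute to $\xi$, by isotropy. The next term of $U$ is
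\[
\gamma^2\Bigl[\widetilde{|G|^2}({\bi p}+{\bi p}')+2\re\widetilde{G^2}({\bi p}-{\bi p}')\Bigr].
\]
After the angular integration, it gives a function $\xi=\Or(\epsilon)$ which has at most a kink at $p=k$. The variance of $\xi$ is therefore dominated by $|p-k|\sim k$, and is $\Or(\epsilon^3)$ without a logarithm. To our accuracy, the series of the $K_j$ is geometric: $K=K_0/(1-K_1/K_0)$.

In real space, the current vertex ${\bi p}|\widetilde G_M|^2$ becomes $-\rmi(\lscat/k)\nabla I$, with $I=\im G_M$. Hence $K_1=-\lscat^2Y/2k^2$, and \eref{eq:exact} turns into
\begin{equation}
\frac{\ell}{\ltrans}=\frac{\nu^2}{\nu_{\rm B}^2|Z|^2}\left(\frac{\ell}{\lscat}+y\right)+\Or(\epsilon^3),\qquad y=\frac{4\pi\ell}{k^4}\,Y.
\label{eq:master}
\end{equation}
Here $Y$ is the sum of the following diagrams.
\begin{itemize}
\item A closed oriented path visits each of $n\ge2$ points twice. Each point carries a factor $\gamma$, and all points but one are integrated over.
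\item The graph of its $2n$ lines stays connected when any two lines are cut.
\item Two lines are \emph{current lines} $\nabla I$, oriented along the path and contracted with each other. The lines leading from the first current line to the second are $G$, and the others are $G^*$.
\end{itemize}
Since $y=\Or(\epsilon)$, we may set $G=G_M$ in these diagrams.

To select the relevant ones, we expand by regions \cite{beneke}. Let $s$ be the size of a configuration of points. Each line is of order $1/s$ and has a phase $\rme^{\pm\rmi kr}$, and we call it a $+$ or a $-$ line accordingly. A current line contains both phases and an extra factor $k$. Disregarding the phases, a diagram contributes
\begin{equation}
y\sim\epsilon^2\int\frac{\rmd s}{s}\left(\frac{s}{\ell}\right)^{n-3},
\label{eq:count}
\end{equation}
with an exponential cut-off at $s\sim\ell$. Configurations with $ks\sim1$ give pure powers $\epsilon^{n-1}$, so logarithms require $ks\gg1$. There the total phase is $k\sum_{i<j}m_{ij}r_{ij}$, where $m_{ij}$ is the number of $+$ lines minus the number of $-$ lines between the points $i$ and $j$. We need all contributions to \eref{eq:count} which are suppressed by at most one factor $1/ks$. There are three possibilities.

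\emph{(a) No phase.} If all $m_{ij}$ vanish, the lines come in twos. Then either $n=2$, or the graph is a \emph{ring} in which neighbouring points are joined by double lines, called \emph{bubbles}.

\emph{(b) Stationary phase.} A Hessian of rank at least three suppresses \eref{eq:count} by $(ks)^{-3/2}$ or more. For $n\ge4$, this leaves $\Or(\epsilon^3)$ without a logarithm. We show that a smaller rank occurs only for the ring with $n=3$.

The $(i,j)$ block of the Hessian is $-km_{ij}/r_{ij}$ times the projector normal to ${\bi r}_{ij}$, so the rank is at least two. Suppose it equals two. The blocks then factorise through a common two-dimensional space. It follows that all points which have some $m_{ij}\neq0$ are mutually linked and collinear, and that $|m_{ij}|/r_{ij}$ is a product of one factor for $i$ and one for $j$. There are at most five such points.

For four of them, in their order along the line, the identity $r_{13}r_{24}=r_{12}r_{34}+r_{14}r_{23}$ would give $|m_{13}m_{24}|=|m_{12}m_{34}|+|m_{14}m_{23}|$. This is impossible: with four lines at each point, the three products are $4,1,1$ in some order, or $1,1,1$. For two points, the phase is not stationary. For three points, stationarity requires equal $|m_{ij}|$. If this value were 1, each of the three points would be the end of a chain of bubbles, but such ends come in even numbers. The value 2 is the ring with $n=3$.

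\emph{(c) Clusters.} Suppose $N$ points lie within a wavelength of each other and are attached to the rest by $N'\ge4$ lines. This costs a factor $(ks)^{3-N-N'/2}$. Only $N=2$, $N'=4$ is relevant, that is, two close points joined by a bubble. We call this a \emph{pair}. With the pair regarded as one point, the graph must be of type (a).

Configurations with scales between $1/k$ and $s$ show up as divergences of the integrals over the shape of the ring. We will meet one such divergence, in \sref{s:twopairs}.

\subsection{The scattering mean free path}\label{s:ls}

The pole condition reads $-k_0^2=M^2+\widetilde\Sigma(\rmi M)$. We expand it with lines $G_M$, subtracting $\widetilde\Sigma(\rmi M)$ from every self-energy insertion. This is the on-shell expansion of three-dimensional $\phi^4$ theory with zero components \cite{thouless}. Three-loop integrals of that theory are discussed in \cite{rajantie,cprv}, and we evaluate the ones we need directly.

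The crossed diagram $\Sigma_2=\gamma^2G_M^3$ gives
\begin{equation}
\fl \widetilde\Sigma_2(\rmi\lambda)=\frac{1}{\ell^2}\int\frac{\rmd r}{r}\,\rme^{-3Mr}\,\frac{\sinh\lambda r}{\lambda r}
={\rm const}-\frac{1}{2\ell^2}\int_{-1}^1\rmd t\,\ln(3M-\lambda t).
\end{equation}
At $\lambda=M$, this is $-\ell^{-2}\ln M$ plus a real constant. Its derivative fixes the residue,
\begin{equation}
Z=1-\frac{3\ln2-2}{4M^2\ell^2}+\cdots,\qquad |Z|^2=1+\frac{3\ln2-2}{2}\,\epsilon^2+\Or(\epsilon^3).
\label{eq:Z}
\end{equation}
The first-order diagram is $\gamma G(0)$. Inserting the subtracted $\Sigma_2$ into its line, we find
\begin{equation}
\fl G(0)=-\frac{M}{4\pi}+\frac{1}{8\pi M\ell^2}\int_0^\infty\frac{\rmd z}{z}\,\rme^{-3z}\Bigl(\rme^{-z}-\frac{\sinh z}{z}\Bigr)+\cdots
=-\frac{M}{4\pi}+\frac{\ln2-1}{8\pi M\ell^2}+\cdots,
\end{equation}
and hence
\begin{equation}
\nu^2=\nu_{\rm B}^2\bigl(1+(\ln2-1)\epsilon^2+\Or(\epsilon^3)\bigr).
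\label{eq:nu}
\end{equation}

There are four skeleton diagrams of third order, with the sequences of visits $123123$, $121323$, $123132$ and $123213$. Each equals $\gamma^3G_M\,(G_M^2*G_M^2)$. The transform of $G_M^2$ is $\arctan(q/2M)/4\pi q$, and the angular average of $\widetilde G_M({\bi p}+{\bi q})$ at $p=\rmi M$ is $\arctan(2M/q)/2Mq$. Thus
\begin{equation}
\widetilde\Sigma_3(\rmi M)=\frac{4}{\pi M\ell^3}\int_0^\infty\frac{\rmd t}{t}\arctan^2t\;{\rm arccot}\,t=\frac{7\zeta(3)}{4M\ell^3}.
\end{equation}
We used $\int_0^\infty\arctan t\;{\rm arccot}\,t\;\rmd t/t=7\zeta(3)/4$. By the symmetry $t\to1/t$, the integral above is $\pi/4$ times this value.

All terms beyond the second order are ultraviolet finite after the subtraction. For $M>0$ they are also infrared finite and real, because $p=\rmi M$ lies below the threshold $3\rmi M$. Dimensional analysis then gives, to all orders,
\begin{equation}
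-k_0^2+{\rm const}=M^2-\frac{M}{\ell}-\frac{\ln M}{\ell^2}+\sum_{n\ge3}\frac{a_n}{\ell^nM^{n-2}},
\end{equation}
with real numbers $a_n$, and $a_3=\frac74\zeta(3)+\frac12(\ln2-1)$. The left-hand side is real. The imaginary part at $M=k(\mu-\rmi)$ is therefore free of $k_0$ and of the cut-off:
\begin{equation}
\fl \frac{\ell}{\lscat}=1+\epsilon\Bigl(\frac\pi2-\arctan\mu\Bigr)+\sum_{n\ge3}a_n\epsilon^{n-1}\im(\mu-\rmi)^{2-n},\qquad \mu=\frac{\epsilon}{2}\,\frac{\ell}{\lscat}.
\label{eq:lsall}
\end{equation}
Iteration produces a formal power series in $\epsilon$ without logarithms. Moreover, $\im(\mu-\rmi)^{-2}=\Or(\epsilon)$, so the coefficient $a_4$ does not enter before the order $\epsilon^4$.

\subsection{The transport mean free path}\label{s:lt}

\subsubsection{Two points.}

For $n=2$, the three placements of the second current line add up to $\gamma^2\int\rmd{\bi r}\,|\nabla I|^2(|G|^2-G^2-G^{*2})$. With $z=kr$ and $j=\sin z/z$, this gives
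\begin{equation}
y_2=\epsilon\int_0^\infty\rmd z\,\rme^{-4\mu z}(j'-\mu j)^2(1-2\cos2z).
\end{equation}
The non-oscillating part of the integrand is $\rme^{-4\mu z}(\mu+1/z)^2/z^2$, so the first non-analytic term of the integral is $\mu^3\ln\mu$. At $\mu=0$ we have $\int j'^2=\pi/6$ and $\int j'^2\cos2z=0$. The coefficient of $\mu$ is
\begin{equation}
\fl \int_0^\infty\!\rmd z\left[\frac{2(\cos2z+\cos4z)}{z}+\frac{3(\sin2z-\sin4z)}{z^2}-\frac{2-3\cos2z+\cos4z}{z^3}\right]=2\ln2-3,
\end{equation}
by partial integration. Hence
\begin{equation}
y_2=\frac\pi6\,\epsilon+\Bigl(\ln2-\frac32\Bigr)\epsilon^2+\Or(\epsilon^3).
\label{eq:y2}
\end{equation}

\subsubsection{Rings.}\label{s:rings}

A ring is a convolution of its bubbles, and so reduces to one integral over a momentum $q=2kx$. The bubbles are
\begin{equation}
\eqalign{
\gamma\widetilde{G^2}=\frac{\epsilon}{2x}A,\qquad &\gamma\widetilde{|G|^2}=\frac{\epsilon}{2x}B,\\
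\gamma\widetilde{G\nabla I}=-\rmi\hat{\bi q}\,\frac{k\epsilon}{4x}\,w,\qquad &\gamma\widetilde{|\nabla I|^2}=\frac{k^2\epsilon}{4x}\,u,}
\end{equation}
where
\begin{equation}
\eqalign{
A=\arctan\frac{x}{\mu-\rmi},\qquad B=\arctan\frac x\mu,\qquad B_1=1-\frac\mu xB,\\
w=B_1+\rmi x(A-B),\\
u=(1-\mu^2-2x^2)(B-\re A)+2\mu\im A .}
\end{equation}
The last two expressions follow from
\[
\fl G\nabla I=\frac{\nabla(G^2-|G|^2)}{4\rmi}+\frac k2\,\hat{\bi r}|G|^2,\qquad |\nabla I|^2=\frac12\Delta I^2-I\im(M^2G).
\]

A closed path can cover a ring with $n\ge3$ points in two ways. It either runs around twice, or it runs around once, turns, and retraces its steps. \Tref{t:rings} lists all placements of the current lines. In it, $h_m$ is the sum of all monomials of degree $m$ in its arguments. Adding the entries, we obtain
\begin{equation}
y_n=\frac{8}{\pi\epsilon}\int_0^\infty\rmd x\,x^2\Bigl(\frac{\epsilon}{2x}\Bigr)^nf_n,
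\label{eq:yn}
\end{equation}
\begin{equation}
\eqalign{
f_n={}&u\bigl[B^{n-1}-h_{n-1}(A,A^*)\bigr]+|w|^2h_{n-2}(B,A,A^*)\\
&-\re\Bigl[w^2\sum_{j=1}^{n-1}(n-j+1)B^{j-1}A^{n-1-j}\Bigr].}
\label{eq:fn}
\end{equation}

\begin{table}
\caption{Contributions to $f_n$. The index $j$ runs from $1$ to $n-1$. Current lines on opposite legs acquire a relative minus sign, because $\nabla I$ is odd.}
\label{t:rings}
\begin{indented}
\item[]\begin{tabular}{lll}
\br
path & current lines & term\\
\mr
twice around & same bubble & $uB^{n-1}$\\
 & $j$ bubbles apart & $-\re w^2B^{j-1}A^{n-1-j}$\\
out and back & same leg, $j$ bubbles apart & $-(n-j)\re w^2B^{j-1}A^{n-1-j}$\\
 & opposite legs, same bubble & $-u\,h_{n-1}(A,A^*)$\\
 & opposite legs, different bubbles & $|w|^2h_{n-2}(B,A,A^*)$\\
\br
\end{tabular}
\end{indented}
\end{table}

A non-analytic dependence on $\mu$ can arise only near $x=0$ and $x=1$. Near $x=0$, both $\im A$ and $\im w$ are $\Or(x)$, and $\re A=\Or(\mu x)$. Since $f_n$ is even in the imaginary parts,
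\begin{equation}
f_n=B^{n-2}(B^2-B_1^2)+r_n,\qquad r_n=\Or(x^2),\qquad \partial_\mu r_n=\Or(x),
\label{eq:rn}
\end{equation}
uniformly in $\mu$. Thus $r_3$ may be evaluated at $\mu=0$ with an error $\Or(\epsilon^3)$ in $y_3$, and $r_4$ contributes $\Or(\epsilon^3)$. Neither produces a logarithm, and the $r_n$ with $n\geq5$ contribute still less.

Near $x=1$, the function $A$ has a branch point at $1+\rmi\mu$. In terms which contain only $A$, or only $A^*$, we can move the contour away from it, so these terms are analytic in $\mu$. By \eref{eq:fn}, the terms of $f_3$ which contain both add up to
\begin{equation}
(1-x^2-\mu^2)\,|A|^2\,(A+A^*-B).
\end{equation}
The prefactor vanishes at the branch points up to $\Or(\mu)$, so the $\mu$-derivative of this expression remains integrable as $\mu\to0$. For $n\ge4$, the logarithmic singularities at $x=1$ are integrable and contribute $\Or(\epsilon^3)$. We conclude that \emph{the rings contain no logarithm of third order}.

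It remains to evaluate their second order. We split the integrals at $x_0$, with $\mu\ll x_0\ll1$. Above $x_0$, only $n=3$ matters, and we put $\mu=0$. Then $B=\pi/2$, and $A=\rmi\,{\rm artanh}\,x$ for $x<1$, while $A=\pi/2+\rmi\,{\rm arcoth}\,x$ for $x>1$. With $T={\rm artanh}\,x$,
\begin{equation}
\eqalign{
f_3=\frac\pi2\Bigl[\frac{\pi^2}{4}(1+x^2)-1+(1+3x^2)T^2-4xT\Bigr],\qquad&x<1,\\
f_3=-\pi(1-x\,{\rm arcoth}\,x)^2,&x>1.}
\end{equation}
We use $\int_0^1T^2\rmd x/x=7\zeta(3)/8$, $\int_0^1xT^2\rmd x=\int_0^1T\rmd x=\ln2$ and $\int_0^1(T-x)^2\rmd x/x^3=\ln2-\frac12$. The result is
\begin{equation}
\frac1\pi\int_{x_0}^\infty\frac{\rmd x}{x}f_3=\frac{\pi^2-4}{8}\ln\frac1{x_0}+\frac{\pi^2}{16}+\frac{7}{16}\zeta(3)-\frac32\ln2+\frac12 .
\end{equation}

Below $x_0$, we put $x=\mu t$. The leading terms in \eref{eq:rn} form a geometric series with ratio $(\lscat/\ell)B/t$, where $B=\arctan t$. The factor $\lscat/\ell$ seems to remove the diffusion pole at $t=0$. As we verify in \sref{s:pair}, it is compensated by the insertion of pairs, and may be replaced by one. The sum of all rings is then $\epsilon^2$ times
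\begin{equation}
\fl \frac1\pi\int_0^{x_0/\mu}\rmd t\,\frac{B(B^2-B_1^2)}{t-B}=\frac{\pi^2-4}{8}\ln\frac{x_0}{\mu}-\frac{21}{16}\zeta(3)+\ln2+\frac J4 .
\end{equation}
To see this, write the integrand as $B^3/t-B/t+B^2/t^2+B^4/[t(t-B)]$. The finite parts of the first three integrals are $-21\pi\zeta(3)/16$, $0$ and $\pi\ln2$. The last one defines
\begin{equation}
J=\frac4\pi\int_0^\infty\rmd t\,\frac{\arctan^4t}{t\,(t-\arctan t)}=7.716\ldots,
\end{equation}
whose numerical value we take from \cite{wpbk}. With $\mu\simeq\epsilon/2$, the two ranges add up to
\begin{equation}
\fl y_{\rm ring}=\epsilon^2\left[\frac{\pi^2-4}{8}L+\Bigl(\frac{\pi^2}{8}-1\Bigr)\ln2+\frac{\pi^2}{16}-\frac78\zeta(3)+\frac12+\frac J4\right]+\Or(\epsilon^3).
\label{eq:yring}
\end{equation}

\subsubsection{A ring with one pair.}\label{s:pair}

For the configurations (c), it is convenient to rearrange the diagrams. We insert $\nabla I=(\nabla G-\nabla G^*)/2\rmi$. The closed path then consists of an arc of $+$ lines and an arc of $-$ lines, which meet at two \emph{junctions}. If both arcs have at least two lines, as they do here, each current line can be either of the two lines adjacent to its junction. The four possibilities add up to a factor
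\begin{equation}
\frac14W,\qquad W=-\bkappa_1\cdot\bkappa_2,
\end{equation}
where $\bkappa_i$ is the total momentum carried into junction $i$ by the two lines which meet there. This is a force--force correlation, as in the memory function method \cite{gw}.

Consider a corner of a large ring. Let ${\bi n}$ and ${\bi n}'$ be the directions to its two neighbours, and $\theta$ the angle between them. Four legs $n^\pm$, $n'^\pm$ arrive at the corner, with momenta $\mp k{\bi n}$, $\mp k{\bi n}'$. We define
\begin{equation}
\fl q_-=k|{\bi n}-{\bi n}'|=2k\sin(\theta/2),\qquad q_+=k|{\bi n}+{\bi n}'|=2k\cos(\theta/2).
\end{equation}
The path can connect the legs in three ways, listed in \tref{t:pair}. To obtain a single closed path with two junctions, one corner must be of type `crossed' or `back' and carry both junctions. All other corners are of type `through' and carry none. A single point has the weight $W=q_-^2=2k^2(1-\cos\theta)$ if it is crossed, and $W=0$ if it is of type `back'. This is the combination of backscattering and non-backscattering contributions known from \cite{dkg}.

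\begin{table}
\caption{Weight of a corner, in units of $\gamma$, with $b_\pm=\gamma/8q_\pm$.}
\label{t:pair}
\begin{indented}
\item[]\begin{tabular}{lllll}
\br
type & connected legs & single point & pair, $q=q_+$ & pair, $q=q_-$\\
\mr
through & $(n^+n'^+)(n^-n'^-)$ & $1$ & $0$ & $b_-$\\
crossed & $(n^+n'^-)(n^-n'^+)$ & $q_-^2$ & $0$ & $2q_-^2b_-$\\
back & $(n^+n^-)(n'^+n'^-)$ & $0$ & $-q_-^2b_+$ & $q_+^2b_-$\\
\br
\end{tabular}
\end{indented}
\end{table}

Now let the corner be a pair, with $n^+$ attached to its first point. If $n^-$ is attached to the same point, the graph is a ring and has been counted. Otherwise the first point carries $n'^+$ or $n'^-$, and the inner bubble has the momentum ${\bi q}=k({\bi n}\pm{\bi n}')$. Put ${\bi v}=k({\bi n}\mp{\bi n}')/2$, so that ${\bi v}\cdot{\bi q}=0$ and $v^2=k^2-q^2/4=q_\mp^2/4$. Let $G_{1,2}=\widetilde G({\bi q}/2\pm{\bi p})$ be the two inner lines. For $q<2k$ and $\mu\to0$, the values of $A$ and $B$ given above imply
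\begin{equation}
\int_{\bi p}G_1G_2^*=\frac{1}{8q},\qquad \re\int_{\bi p}G_1G_2=0.
\label{eq:hard}
\end{equation}
Furthermore, $(G_1-G_1^*)(G_2-G_2^*)$ is supported on $p^2=v^2$, and terms linear in ${\bi p}\cdot{\bi v}$ integrate to zero. The entries of \tref{t:pair} are obtained as follows.

\emph{Through.} For $q=q_+$, the inner lines are both $+$ or both $-$, and the sum vanishes by \eref{eq:hard}. For $q=q_-$, there is one line of each kind, which gives $b_-$.

\emph{Back.} Both strands of the path pass from one point of the pair to the other. Each has its junction at one of the two ends, with $\bkappa=\pm({\bi p}-{\bi v})$. For $q=q_\pm$, the four choices add up to
\begin{equation}
\pm\gamma\int_{\bi p}|{\bi p}-{\bi v}|^2(G_1-G_1^*)(G_2-G_2^*)=\mp4v^2b_\pm .
\end{equation}

\emph{Crossed, $q=q_+$.} Again both strands pass from one point to the other. The four choices give
\begin{equation}
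\fl \gamma\int_{\bi p}\Bigl[|{\bi p}-{\bi v}|^2G_1^*G_2^*+|{\bi p}+{\bi v}|^2G_1G_2-(p^2-v^2)(G_1G_2^*+G_1^*G_2)\Bigr].
\end{equation}
The integrand is equivalent to $p^2(G_1-G_1^*)(G_2-G_2^*)+v^2(G_1+G_1^*)(G_2+G_2^*)$, and the result is $-2v^2b_++2v^2b_+=0$.

\emph{Crossed, $q=q_-$.} One strand visits a single point and has its junction there, with $\bkappa=\pm{\bi q}$. The other strand runs through the bubble and returns. If its junction is at its first or last visit, $\bkappa$ averages to $\pm{\bi v}$, which is normal to ${\bi q}$. If it is at the middle visit, we obtain $q_-^2b_-$. Exchanging the roles of the two points doubles this value.

The table passes two tests. First, the average of $b_-$ over all directions is $\pi\epsilon/2$. Each through corner of a long ring is thus multiplied, on average, by $1+\pi\epsilon/2$. This cancels $\lscat/\ell=1-\pi\epsilon/2$ and restores the diffusion pole, as anticipated. Second, the averaged weight of the last two rows is $2k^2(1+2\pi\epsilon/3)$, which is $2k^2\ell/\ltrans$ to first order. Since the diffusion pole has a residue proportional to $1/\ltrans$, long loops change $1/\ltrans$ by an amount proportional to $1/\ltrans^2$. This is what the universal weak localisation correction of $\sigma$ requires \cite{glk}.

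By \eref{eq:count}, a ring with $n$ corners, one of which is a pair, contributes $\epsilon^3\int(s/\ell)^{n-3}\rmd s/s$. The case $n=2$ is contained in $y_3$. For $n\ge4$, the $s$-integral converges. So does the angular integral, although $b_\pm\propto1/q_\pm$. Indeed, the two neighbours of the pair are then linked by at least two bubbles, whose convolution grows at most as the inverse distance. The distribution of ${\bi n}'$ therefore diverges at most like $\ln\theta$. \emph{All logarithms of third order thus come from the triangle with one pair.} Its graph is a tetrahedron with two opposite edges doubled.

Let $\theta_1,\theta_2,\theta_3$ be the angles of the triangle, with the pair at $\theta_1$, and let $s$ be half its perimeter. The damping factor is $\rme^{-2s/\lscat}$, in which we may put $\lscat=\ell$. The measure is
\begin{equation}
\frac{\rmd{\bi r}_{12}\,\rmd{\bi r}_{13}}{(r_{12}r_{13}r_{23})^2}=8\pi^2\,\frac{\rmd r_{12}\,\rmd r_{13}\,\rmd r_{23}}{r_{12}r_{13}r_{23}}=8\pi^2\,\frac{\rmd s}{s}\,\rmd\theta_1\rmd\theta_2 .
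\end{equation}
The two orientations of the path compensate for the double counting of the two neighbours. A total weight $W$ therefore contributes
\begin{equation}
y=\frac{\epsilon^2}{8k^2}\int\frac{\rmd s}{s}\,\rme^{-2s/\ell}\int\rmd\theta_1\rmd\theta_2\,W .
\label{eq:triangle}
\end{equation}
Without a pair, $W=2k^2(1-\cos\theta_1)$ reproduces the coefficient $(\pi^2-4)/8$ in \eref{eq:yring}.

With a pair, the junctions lie either in the pair or at one of the other two corners. Writing $\varphi=\theta_1/2$, we read off from \tref{t:pair}
\begin{equation}
\fl W=\pi\epsilon k^2\left[\frac{2\sin^2\varphi+\cos^2\varphi}{\sin\varphi}-\frac{\sin^2\varphi}{\cos\varphi}+\frac{\sin^2(\theta_2/2)+\sin^2(\theta_3/2)}{\sin\varphi}\right].
\end{equation}
The integral of the bracket over $0<\theta_2<\pi-\theta_1$ is
\begin{equation}
(\pi-2\varphi)\Bigl(\frac{2}{\sin\varphi}-\frac{1}{\cos\varphi}+\sin\varphi+\cos\varphi\Bigr)-2\cos\varphi .
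\end{equation}
This diverges at small angles, so we integrate only over $\theta_1>\theta_0$, with $(ks)^{-1/2}\ll\theta_0\ll1$. We use $\int_0^{\pi/2}\varphi\,\rmd\varphi/\sin\varphi=2\Cat$, where $\Cat=0.91596\ldots$ is Catalan's constant. The contribution to $y$ is $\epsilon^3\int\rme^{-2s/\ell}F_>\,\rmd s/s$, with
\begin{equation}
F_>=\frac\pi8\Bigl[4\pi\ln\frac{4}{\theta_0}-24\,\Cat+2\pi-4\Bigr].
\label{eq:Flarge}
\end{equation}

\subsubsection{Two distant pairs.}\label{s:twopairs}

As $\theta_1\to0$, the side opposite to the pair shrinks, while the pair grows to a size $1/k\theta_1$. The two doubled edges of the tetrahedron must then be treated on an equal footing. Let them be $\{1,2\}$ and $\{3,4\}$, with separation vectors ${\bi a}_1$ and ${\bi a}_2$, at a distance $s\gg a_1,a_2$ from each other. The divergence stems from $b_-$. Accordingly, both bubbles are $|G|^2\simeq1/(4\pi a_i)^2$, and the four long lines have the phase
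\begin{equation}
\pm k(r_{13}-r_{14}-r_{23}+r_{24})\simeq\mp k\,\brho_1\cdot\brho_2/s,
\end{equation}
where $\brho_i$ is the part of ${\bi a}_i$ normal to the common axis.

Both junctions lie at one of the four points. The two points of a doubled edge have supplementary angles $\theta$ and $\pi-\theta$, so together they contribute $4k^2$ to $W$, whatever the orientation of the edge. Hence $W=8k^2$. There are three ways to choose the doubled edges among four labelled points, two signs of the phase, and two orientations of the path. The numerical factor in $Y$ is thus $(3\cdot2\cdot2/4!)\,W/4=k^2$.

We integrate over the longitudinal components, with $\int\rmd z/(z^2+\rho^2)=\pi/\rho$, and over the two azimuths. The range which was omitted from \eref{eq:Flarge} is $\rho_1,\rho_2<\theta_0s$. It contributes $\epsilon^3\int\rme^{-2s/\ell}F_<\,\rmd s/s$, with
\begin{equation}
\eqalign{
F_<&=\frac{\pi^2}{4}\,\frac ks\int_0^{\theta_0s}\!\rmd\rho_1\int_0^{\theta_0s}\!\rmd\rho_2\,J_0\Bigl(\frac{k\rho_1\rho_2}{s}\Bigr)\\
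&=\frac{\pi^2}{4}\int_0^{ks\theta_0^2}\rmd t\,J_0(t)\ln\frac{ks\theta_0^2}{t}
\simeq\frac{\pi^2}{4}\ln\bigl(2\rme^{\gamma_{\rm E}}ks\,\theta_0^2\bigr).}
\label{eq:Fsmall}
\end{equation}
Here $J_0$ is the Bessel function, $\gamma_{\rm E}$ is Euler's constant, and we used $\int_0^\infty J_0\,\rmd t=1$ and $\int_0^\infty J_0\ln t\,\rmd t=-\gamma_{\rm E}-\ln2$.

The auxiliary angle cancels between \eref{eq:Flarge} and \eref{eq:Fsmall}, which confirms their independently derived normalisations:
\begin{equation}
F_<+F_>=\frac{\pi^2}{4}\ln\bigl(32\,\rme^{\gamma_{\rm E}}ks\bigr)+\frac{\pi^2}{4}-\frac\pi2-3\pi\Cat .
\label{eq:F}
\end{equation}
The corrections to \eref{eq:F} decay as a power of $ks$. Like the region $ks\lesssim1$, they change only the constant of order $\epsilon^3$. With $\Lambda=L-\ln2-\gamma_{\rm E}$, the last integrals are
\begin{equation}
\fl \int_{1/k}^\infty\frac{\rmd s}{s}\,\rme^{-2s/\ell}=\Lambda+\Or(\epsilon),\qquad
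\int_{1/k}^\infty\frac{\rmd s}{s}\,\rme^{-2s/\ell}\ln(ks)=\frac{\Lambda^2}{2}+\Or(1).
\end{equation}
Euler's constant drops out, and the tetrahedron yields
\begin{equation}
\fl y_{\rm tet}=\epsilon^3\left[\frac{\pi^2}{8}L^2+\Bigl(\pi^2\ln2+\frac{\pi^2}{4}-\frac\pi2-3\pi\Cat\Bigr)L\right]+\Or(\epsilon^3).
\label{eq:ytet}
\end{equation}

\section{Results}\label{s:results}

\subsection{The scattering mean free path}

Iterating \eref{eq:lsall}, we obtain
\begin{equation}
\frac{\ell}{\lscat}=1+\frac\pi2\,\epsilon+\Bigl(\frac74\zeta(3)+\frac12\ln2-1\Bigr)\epsilon^2-\frac\pi4\,\epsilon^3+\Or(\epsilon^4).
\label{eq:resls}
\end{equation}
The second-order coefficient is $1.450\ldots$, and the first-order term agrees with \eref{eq:ebw}. In \cite{ebw}, the terms $\epsilon^2L$ were seen to cancel among numerically fitted contributions. Equation \eref{eq:lsall} shows that logarithms are absent at every order.

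\subsection{The transport mean free path}

By \eref{eq:Z} and \eref{eq:nu}, the prefactor in \eref{eq:master} is $1-\frac12\epsilon^2\ln2+\Or(\epsilon^3)$. Adding \eref{eq:resls}, \eref{eq:y2}, \eref{eq:yring} and \eref{eq:ytet}, we arrive at our main result:
\begin{equation}
\fl \frac{\ell}{\ltrans}=1+\frac{2\pi}{3}\,\epsilon+\Bigl(\frac{\pi^2-4}{8}L+c\Bigr)\epsilon^2+\Bigl(\frac{\pi^2}{8}L^2+d\,L\Bigr)\epsilon^3+\Or(\epsilon^3),
\label{eq:reslt}
\end{equation}
where
\begin{eqnarray}
c=\frac{\pi^2}{8}\ln2+\frac{\pi^2}{16}+\frac78\zeta(3)-2+\frac J4\approx2.453,\\
d=\pi^2\ln2+\frac{\pi^2}{4}-\frac\pi2-3\pi\Cat\approx-0.895 .
\end{eqnarray}
A redefinition of $k$ by a relative amount ${\rm const}\times\epsilon^2$ changes none of these coefficients. Upon inversion, the coefficient of $\epsilon^3L$ becomes $\pi(\pi^2-4)/6-d$, so that
\begin{equation}
\fl \frac{\ltrans}{\ell}=1-2.094\,\epsilon-(0.734\,L-1.934)\,\epsilon^2-(1.234\,L^2-3.968\,L)\,\epsilon^3+\Or(\epsilon^3).
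\label{eq:numlt}
\end{equation}
The two third-order logarithms balance at $k\ell\approx25$. For $\ltrans'=\ltrans\ell/\lscat$, we find
\begin{equation}
\fl \frac{\ltrans'}{\ell}=1-\frac\pi6\,\epsilon-(0.734\,L-0.094)\,\epsilon^2-(1.234\,L^2-2.816\,L)\,\epsilon^3+\Or(\epsilon^3),
\end{equation}
which reproduces \eref{eq:ebw} and adds three terms to it. Note that $\ltrans<\lscat<\ltrans'$ at weak disorder. The length which governs the distant intensity is thus \emph{shorter} than the scattering mean free path, as one expects from enhanced backscattering.

We finally turn to the conductivity. With $\sigma_{\rm B}=e^2k^2\ell/6\pi^2$ and $\mathcal D_{\rm B}=\ell^2/3$, equations \eref{eq:exact} and \eref{eq:nu} give
\begin{equation}
\frac{\sigma}{\sigma_{\rm B}}=\frac{\nu^2}{\nu_{\rm B}^2}\,\frac{\mathcal D}{\mathcal D_{\rm B}}=\frac{\ltrans}{\ell}\,\bigl(1-(1-\ln2)\epsilon^2+\Or(\epsilon^3)\bigr).
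\label{eq:sigma}
\end{equation}
The logarithms in \eref{eq:numlt} are therefore also those of $\sigma$. This confirms the form expected in \cite{evers}, and supplies the coefficients. The first equality in \eref{eq:sigma} is exact and answers the question raised in \cite{ebw}. The relative corrections of $\mathcal D$ and $\sigma$ differ from the order $\epsilon^2$ onwards, and their ratio is always given by the squared density of states.

The constant $c$ is implicit in \cite{wpbk}, which provides a demanding test of our calculation. Equations (2.14) and (2.16) of that work give the non-logarithmic coefficients of $(\epsilon/2)^2$ in the conductivity and in the density of states, when the logarithm is written as $\ln(\epsilon/2)$. Inserting the values $7\zeta(3)/2$ and $4\ln2$ for the integrals called $I_1$ and $I_2$ there, these coefficients read
\[
\fl 4\ln\frac Qk+\frac{55}{36}\pi^2-10\ln2+7-\frac72\zeta(3)-J\qquad{\rm and}\qquad 2\ln\frac Qk-4\ln2-\frac12 ,
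\]
with an ultraviolet cut-off $Q$. In the ratio $\sigma/\nu^2$, the cut-off cancels and leaves
\begin{equation}
\frac{55}{36}\pi^2-2\ln2+8-\frac72\zeta(3)-J=\frac{16\pi^2}{9}-4c+\frac{\pi^2-4}{2}\ln2 .
\end{equation}
The right-hand side is precisely the coefficient which follows from \eref{eq:reslt}. This checks at once the relation \eref{eq:exact}, the second order of \eref{eq:resls}, and the ring formula \eref{eq:fn}.

\section{Conclusion \& Outlook}\label{s:concl}

We have determined the scattering mean free path in a white-noise potential through the third order in $1/k\ell$, and all terms of the transport mean free path and of the conductivity which exceed $1/(k\ell)^3$. The third-order logarithms originate from one graph, in which two scatterers at a corner of a triangular loop act as a single scatterer with enhanced backscattering. The squared logarithm comes from narrow triangles. The single logarithm depends on triangles of all shapes, and on the Fresnel zone in which two distant pairs interfere.

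We have not calculated the constant which multiplies $1/(k\ell)^3$ in $\ltrans$. It requires the tetrahedron at distances of the order of a wavelength, as well as rings of arbitrary length with the corner weights of \tref{t:pair}. This constant is now the leading uncertainty, and it must be kept in mind when \eref{eq:reslt} is used at moderate $k\ell$. A direct numerical test of the expansion is possible through \eref{eq:exact}, since the distant intensity of a point source yields $\ltrans$ without any knowledge of the density of states.

\end{document}
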